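\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Topological superfluidity from on-site repulsion in a ladder with spin flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a spin flux turns the repulsive two-leg Hubbard ladder into a
time-reversal invariant topological superfluid, with no attractive
interaction and no external superconductor. The phase occurs at weak
coupling and weak rung hopping, in a window of the potential offset between
the chains, for generic flux and a range of fillings. It is obtained from an
analytic treatment of the one-loop flow. Pairing is the dominant
correlation, each end carries spin $\pm1/4$, and weak nonmagnetic disorder
is irrelevant. Unlike the singlet-triplet mixture known at zero flux, this
state cannot be reduced to a singlet superfluid by spin rotations.
\end{abstract}

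\maketitle

\section{Introduction}

Fermionic superfluids (SFs) with a sign-changing gap can arise from
repulsion alone. When spin-orbit coupling (SOC) is present, they can also be
topological. In one dimension with time-reversal symmetry, the topological
SF has a Kramers pair of Majorana modes at each end. It is realized when the
product of the signs of the gap over the Kramers pairs of Fermi points is
negative~\cite{QHZ}. Whether on-site repulsion is enough to produce such a SF
is a natural question. In two dimensions it has been addressed by numerical
renormalization group (RG) methods~\cite{Xiang,Wolf}.

Ladders allow a controlled analysis. The repulsive two-leg Hubbard ladder is
a $d$-wave-like singlet SF~\cite{Schulz,BF,GJK}. Uchino, Tokuno, and
Giamarchi showed that SOC on the rungs converts this state into a tunable
mixture of singlet and triplet pairs~\cite{UTG} (see also Ref.~\cite{UG}).
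Their SOC can be removed by rotating the spins of one chain. The spectrum is
therefore that of the ordinary ladder, and the SF is topologically trivial
and easily localized by disorder. They remarked that unequal SOC in the two
chains creates a spin flux and might give new states, but left this case
open.

The known one-dimensional routes to the topological SF rely on a source of
attraction. Repulsion can drive a wire into it if the wire touches a
conventional superconductor~\cite{Haim,Gaidamauskas}. Keselman and Berg
showed that the phase remains well defined when the particle number is
conserved, and realized it with attractive interactions~\cite{KB,KBA}.
Repulsion does open a topological gap in spin-orbit coupled wires and in two
coupled helical modes~\cite{KC,SGC}, but the leading order found there is a
spin density wave. With three modes, pair correlations were found to decay
exponentially~\cite{SGC3}.

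In this paper, we add a spin flux to the ladder of Ref.~\cite{UTG} and show
that it becomes a topological SF with dominant pair correlations. To our
knowledge this is the first controlled derivation of such a state in one
dimension from on-site repulsion alone. We use the one-loop RG and
bosonization, which are controlled for $U\to0$. The coupled flow equations of
a ladder are usually integrated numerically. Here every property of the flow
that we need is proved by explicit inequalities.

\section{Model}

We consider the Hamiltonian
\begin{align}
H={}&-t_x\sum_{x,p,\sigma}\big(e^{ip\sigma\alpha}
 c^\dagger_{x+1,p\sigma}c_{x,p\sigma}+h.c.\big)\nonumber\\
&-t_y\sum_{x,\sigma}\big(e^{i\sigma\Phi}
 c^\dagger_{x,1\sigma}c_{x,-1\sigma}+h.c.\big)\nonumber\\
&+V\sum_{x,p,\sigma}p\,n_{x,p\sigma}
 +U\sum_{x,p}n_{x,p\uparrow}n_{x,p\downarrow},
\label{eq:H}
\end{align}
with chain index $p=\pm1$, spin $\sigma=\pm1$, and $U>0$. It conserves $S^z$
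and is invariant under time reversal $T$. For $\alpha=V=0$ it is the model of
Ref.~\cite{UTG}. As in that work, $c_{x,-1\sigma}\to
e^{-i\sigma\Phi}c_{x,-1\sigma}$ removes $\Phi$, so we set $\Phi=0$ for now.
The flux $2\sigma\alpha$ through a plaquette cannot be removed.

We write the density per site as $n=2k_0/\pi$ and take
\begin{equation}
0<\alpha<\pi/2,\qquad \alpha<k_0<\pi-\alpha .
\label{eq:range}
\end{equation}
Then $\kappa=\tan\alpha\cot k_0$ satisfies $|\kappa|<1$. We exclude the
commensurate lines
\begin{equation}
k_0=\frac\pi2,\quad \alpha=\frac\pi4,\quad k_0\pm\alpha=\frac\pi2,\quad
k_0\pm3\alpha\in\pi\mathbb Z .
\label{eq:lines}
\end{equation}

The Bloch Hamiltonian for spin up is $\epsilon+\xi\tau_z-t_y\tau_x$, where
$\tau_{x,z}$ act on the chain index and
\begin{equation}
\epsilon=-2t_x\cos\alpha\cos k,\qquad \xi=V-2t_x\sin\alpha\sin k .
\end{equation}
Its two bands have energy $\epsilon\mp(\xi^2+t_y^2)^{1/2}$ and chain
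polarization $m=\langle\tau_z\rangle=\mp\xi/(\xi^2+t_y^2)^{1/2}$. We denote
the right-moving Fermi points by $k_1,k_2$, the left-moving ones by
$k_3,k_4$, and the speeds by $v_i>0$. The $e^{ik_i}$ are the roots of a
quartic whose first and last coefficients are equal. Hence $\sum_ik_i=0$, and
the filling fixes $k_{1,2}=k_0\pm q$.

We tune the offset $V$ so that the right movers of the two chains are in
resonance. Let
\begin{equation}
V_*=2t_x\sin\alpha\sin k_0\cos q,\quad
\sin q=\frac{t_y/\sqrt{1-\kappa^2}}{2t_x\cos\alpha\sin k_0}.
\label{eq:Vstar}
\end{equation}
For $V=V_*$ one has $\xi(k_0\pm q)=\mp\kappa t_y/\sqrt{1-\kappa^2}$. The lower
band at $k_0+q$ and the upper band at $k_0-q$ then have the same energy, and
\begin{equation}
m_1=m_2=\kappa,\quad
v_{1,2}=\bar v\cos q\pm\frac{2t_x\cos k_0}{\cos\alpha}\sin q ,
\label{eq:v12}
\end{equation}
with $\bar v=2t_x(1-\kappa^2)\cos\alpha\sin k_0$. The mismatch
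$\delta=(v_2-v_1)/(v_1+v_2)$ is thus nonzero and of order $t_y/t_x$. The left
movers stay on separate chains. For $t_y\to0$,
\begin{equation}
k_{3,4}=\pm2\alpha-k_0,\quad m_{3,4}=\pm1,\quad
v_{3,4}=\frac{\bar v}{1\pm\kappa}.
\label{eq:v34}
\end{equation}

Each point $(k_i,\uparrow)$ and its partner $(-k_i,\downarrow)$ form a
channel $i$, with right mover $R_i$, left mover $L_i=TR_iT^{-1}$, and pair
operator $P_i=L_iR_i$. Away from the lines (\ref{eq:lines}) and for small
$t_y>0$, the twelve differences $k_i-k_j$ are distinct modulo $2\pi$.
Conservation of momentum and $S^z$ then leaves only two kinds of marginal
interaction between right and left movers,
\begin{equation}
\mathcal H_{\rm int}=\sum_{i,j}f_{ij}R_i^\dagger R_iL_j^\dagger L_j
+\sum_{i\ne j}g_{ij}P_i^\dagger P_j .
\end{equation}
Projecting the Hubbard term gives $g_{ij}=U(1+m_im_j)/2$. If $i$ and $j$ are
both in $\{1,2\}$ or both in $\{3,4\}$, then $f_{ij}=g_{ij}$. Otherwise $R_i$
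and $L_j$ have the same spin and $f_{ij}=0$. We put $g_{ii}\equiv f_{ii}$.

For a vertex $u^{ij}_{i'j'}R_i^\dagger L_j^\dagger L_{j'}R_{i'}$, the Peierls
and Cooper bubbles give the standard one-loop flow~\cite{BF,LLH}
\begin{equation}
\dot u^{ij}_{i'j'}=\sum_{a,b}
\frac{u^{ib}_{aj'}u^{aj}_{i'b}-u^{ij}_{ab}u^{ab}_{i'j'}}{\pi(v_a+v_b)},
\end{equation}
where the dot is $d/dl$ and $l$ is the logarithm of the length scale. We
insert $u^{ij}_{ij}=f_{ij}$ and $u^{ii}_{jj}=g_{ij}$, and define
\begin{equation}
C_{ij}=\frac{g_{ij}}{2\pi\sqrt{v_iv_j}},\quad
X_{ij}=\frac{2f_{ij}}{\pi(v_i+v_j)}-C_{ii}-C_{jj}.
\end{equation}
With $\beta_{ij}=4v_iv_j/(v_i+v_j)^2\le1$, we obtain for $i\neq j$
\begin{align}
\dot C_{ij}&=X_{ij}C_{ij}-\sum_{a\ne i,j}C_{ia}C_{aj},\nonumber\\
\dot X_{ij}&=2(1+\beta_{ij})C_{ij}^2+\sum_{a\ne i,j}(C_{ia}^2+C_{ja}^2).
\label{eq:RG}
\end{align}

\section{Topological superfluid in the presence of a spin flux}

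Our main result is the following. Fix $\alpha$ and $k_0$ in the range
(\ref{eq:range}) and off the lines (\ref{eq:lines}). There are positive
constants $t_0$ and $c$ such that, for
\begin{equation}
0<t_y<t_0,\qquad |V-V_*|<c\,t_y^2/t_x,
\label{eq:window}
\end{equation}
and sufficiently small $U>0$, the ladder is a SF whose gap has one sign in
three channels and the opposite sign in the fourth. We first solve the flow
for $t_y\to0$, then include the mismatch $\delta$, and then identify the
state.

It is convenient to separate the couplings that are even and odd under
$1\leftrightarrow2$. From now on $j\in\{3,4\}$ in the flow equations, and
$j'$ is the other of these two channels. We write
\begin{gather}
A=C_{12},\quad X=X_{12},\quad B=C_{34},\quad W=X_{34},\nonumber\\
C_{1j},C_{2j}=G_j\pm D_j,\qquad X_{1j},X_{2j}=Z_j\pm Y_j,
\end{gather}
and $\beta_{1j},\beta_{2j}=\beta_j\pm e_j$. With $N_j=G_j^2+D_j^2$ and
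$N=N_3+N_4$, Eq.~(\ref{eq:RG}) becomes
\begin{align}
\dot A&=XA-\textstyle\sum_j(G_j^2-D_j^2),\nonumber\\
\dot X&=2(1+\beta_{12})A^2+2N,\nonumber\\
\dot B&=WB-2(G_3G_4+D_3D_4),\nonumber\\
\dot W&=2(1+\beta_{34})B^2+2N,\nonumber\\
\dot G_j&=(Z_j-A)G_j+Y_jD_j-BG_{j'},\nonumber\\
\dot Z_j&=(3+2\beta_j)N_j+N_{j'}+4e_jG_jD_j+A^2+B^2,
\label{eq:even}
\end{align}
and
\begin{align}
\dot D_j&=(Z_j+A)D_j+Y_jG_j-BD_{j'},\nonumber\\
\dot Y_j&=(2+4\beta_j)G_jD_j+2G_{j'}D_{j'}+2e_jN_j .
\label{eq:odd}
\end{align}
We measure couplings in units of $A_0=U(1+\kappa^2)/4\pi\bar v$ and $l$ in
units of $1/A_0$. This leaves the equations unchanged.

\emph{The symmetric flow.} Let us begin with the limit $t_y\to0$ at $V=V_*$.
Then $\beta_{12}=1$, and $D_j=Y_j=e_j=0$ for all $l$. Set
$\kappa_{3,4}=\pm\kappa$ and $\omega_j=(1+\kappa_j)/(1+\kappa^2)$.
Equations (\ref{eq:v12}) and (\ref{eq:v34}) give the initial values
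\begin{gather}
A=1,\quad X=B=0,\quad W=-4/(1+\kappa^2),\nonumber\\
G_j^2=(1+\kappa_j)\omega_j^2,\qquad Z_j=-1-2\omega_j .
\label{eq:init}
\end{gather}
The equations for $G_j$ and $B$ preserve $G_j>0$ and $B\le0$. The variables
$s=A+X/2$ and $Q=A^2-X^2/4$ both start at $1$ and obey
\begin{equation}
\dot s=2As=s^2+Q,\qquad \dot Q=-2sN .
\label{eq:sQ}
\end{equation}
In terms of them $2A=s+Q/s$ and $X=s-Q/s$.

Define $\Gamma_j=\int_0^lG_j^2$, $\Gamma=\Gamma_3+\Gamma_4$, and
$J=\int_0^lB^2$. We show that
\begin{equation}
A>0,\qquad \Gamma_j<\frac{(1+\kappa_j)^2}{4(1+\kappa^2)},\qquad J<\frac18
\label{eq:boot}
\end{equation}
hold as long as the solution exists. They hold at $l=0$. Assume them on an
interval $[0,l)$, so that $\Gamma\le1/2$. We check that none of them can
become an equality at $l$.

Since $s$ increases, Eq.~(\ref{eq:sQ}) gives $Q\ge1-2s\Gamma$. Therefore
\begin{align}
A&\ge\tfrac12(s+1/s)-\Gamma\ge\tfrac12,\label{eq:Alow}\\
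2A-\tfrac12X&\ge\tfrac12(s+3/s)-3\Gamma\ge\sqrt3-3\Gamma .
\label{eq:Tlow}
\end{align}
This settles the first condition.

Next, $W\le W(0)+4J+2\Gamma\le-w$, where
$w=(5-3\kappa^2)/[2(1+\kappa^2)]>0$. It follows that $|B|\le2\Lambda$ with
$\Lambda=\int_0^lG_3G_4$. By the Cauchy--Schwarz inequality,
\begin{equation}
M\equiv\int_0^l2|B|G_3G_4\le2\Lambda^2\le2\Gamma_3\Gamma_4 .
\label{eq:M}
\end{equation}
Integrating $B\dot B$ gives $0\le B^2/2\le M-wJ$, and so
\begin{equation}
J\le\frac{2\Gamma_3\Gamma_4}{w}
\le\frac{(1-\kappa^2)^2}{4(1+\kappa^2)(5-3\kappa^2)}\le\frac1{20}.
\end{equation}
This settles the third condition.

For the second we use $\int_0^lA^2=X/4-\Gamma/2$ to write
\begin{equation}
Z_j=Z_j(0)+\frac X4-\frac\Gamma2+(3+2\beta_j)\Gamma_j+\Gamma_{j'}+J .
\label{eq:Z}
\end{equation}
With Eq.~(\ref{eq:Tlow}) and $\beta_j\le1$ this yields
\begin{equation}
2(A-Z_j)\ge2+\sqrt3+4\omega_j-2J-12\Gamma_j-4\Gamma_{j'} .
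\end{equation}
We integrate $d(G_j^2)/dl=-2(A-Z_j)G_j^2+2|B|G_3G_4$, using
Eq.~(\ref{eq:M}) and $\int_0^l\Gamma_{j'}G_j^2\le\Gamma_3\Gamma_4$:
\begin{align}
0<G_j^2&\le G_j^2(0)-(2+\sqrt3+4\omega_j-2J-6\Gamma)\Gamma_j\nonumber\\
&\le G_j^2(0)-(4\omega_j+\tfrac25)\Gamma_j .
\end{align}
Hence $\Gamma_j<G_j^2(0)/4\omega_j$, which is the second condition. This
proves Eq.~(\ref{eq:boot}).

These estimates show that $G_j$, $B$, $W$, and $Z_j-X/4$ stay bounded, and
that $1-s\le Q\le1$. Thus $s^2-s+1\le\dot s\le s^2+1$, and $s$ diverges at a
scale $l_*$ with
\begin{equation}
\pi/4\le l_*\le2\pi/3\sqrt3 .
\label{eq:lstar}
\end{equation}
Up to bounded terms, $A=s/2$, $X=s$, and $Z_j=s/4$. Only channels 1 and 2
reach strong coupling in this limit.

\emph{The velocity mismatch.} We next linearize Eq.~(\ref{eq:odd}) in
$\delta$ around this solution, keeping $V=V_*$. Put $D_j=\delta\,r_jG_j$,
$Y_j=\delta\,y_j$, and $e_j=\delta\,\hat e_j$. Because $m_1=m_2$ and
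$1/v_{1,2}\propto1\pm\delta$, we have $r_j(0)=1/2$, $y_j(0)=-1$, and
\begin{equation}
\hat e_j=\beta_j\,\frac{\bar v-v_j}{\bar v+v_j},\qquad |\hat e_j|\le\beta_j .
\end{equation}
The initial values of $r_j$ and $y_j$ push $D_j$ in opposite directions. The
competition is resolved by the shift
\begin{equation}
\tilde r_j=r_j-\tfrac12,\qquad \tilde y_j=y_j+1-\Gamma .
\end{equation}
These variables vanish at $l=0$ and satisfy
\begin{align}
\dot{\tilde r}_j={}&2A\tilde r_j+\tilde y_j
+|B|\frac{G_{j'}}{G_j}(\tilde r_{j'}-\tilde r_j)+(A-1+\Gamma),\nonumber\\
\dot{\tilde y}_j={}&(2+4\beta_j)G_j^2\tilde r_j+2G_{j'}^2\tilde r_{j'}
+2(\beta_j+\hat e_j)G_j^2 .
\end{align}
All off-diagonal coefficients of this linear system are nonnegative. So are
the sources, since Eq.~(\ref{eq:Alow}) gives $A-1+\Gamma\ge(s-1)^2/2s$.
Therefore $\tilde r_j,\tilde y_j\ge0$ for all $l$. For the smaller of the two
$\tilde r_j$ the term containing $|B|$ is nonnegative, so
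\begin{equation}
\frac d{dl}\frac{\min_j\tilde r_j}{s}\ge\frac{(s-1)^2}{2s^2}.
\end{equation}
Thus $r_j/s$ is bounded below by a positive constant as $l\to l_*$. Also
$\dot G_j/G_j\ge Z_j-A=-A/2+O(1)$, so the same is true of $G_js^{1/4}$. We
conclude that
\begin{equation}
\liminf_{l\to l_*}\,s^{-3/4}r_jG_j>0\quad\text{for both }j=3,4 .
\label{eq:positive}
\end{equation}

\emph{Finite $t_y$.} The linearized solution diverges, so we must check that
its signs survive in the full equations. Following
Refs.~\cite{Vafek,GJK}, we divide all couplings by $A$, denote the ratios by
an overbar, and use the time $\tau=\int_0^lA\,dl$.
Equations (\ref{eq:even}) and (\ref{eq:odd}) become autonomous equations for
the ratios. They have the fixed point
\begin{equation}
\bar X=\lambda\equiv\sqrt{2(1+\beta_{12})},\qquad \bar Z_j=1/\lambda,
\end{equation}
with all other ratios zero. The stability matrix is triangular. For
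$\beta_{12}=1$ its eigenvalues are $-4$ for $\bar X$, $-5/2$ for $\bar G_j$,
$-1/2$ for $\bar D_j$, and $-2$ for the rest. The fixed point is therefore
attractive, and the symmetric flow converges to it. By continuity, so does
every flow with nearby initial values and nearby $\beta_{ij}$. The
convergence is uniform, with a rate arbitrarily close to $1/2$, and
$A\propto e^{\lambda\tau}$ asymptotically.

Let $\gamma=1+1/\lambda$, and collect the odd quantities in the vector
$\vec o=(e^{-\gamma\tau}D_j,\,e^{-\gamma\tau}Y_j,\,e_j)$. Along any of these
flows, Eq.~(\ref{eq:odd}) is exactly the linear system
\begin{equation}
d\vec o/d\tau=[-\gamma\Pi+\mathcal E(\tau)]\,\vec o ,
\end{equation}
where $\Pi$ projects on the $Y_j$ components. The entries of $\mathcal E$ are
constant multiples of $\bar Z_j-1/\lambda$, $\bar G_j$, $\bar B$, and
$Ae^{-\gamma\tau}(\bar G_j^2+\bar D_j^2)$. All decay exponentially; in the
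last one, a growth rate near $1/2$ is beaten by a decay rate near $1$. The
Dyson series in $\mathcal E$ thus converges uniformly, and the limits
\begin{equation}
\mathcal D_j=\lim_{\tau\to\infty}e^{-\gamma\tau}D_j
=\vec{\mathcal L}_j\cdot\vec o(0)
\end{equation}
exist, with $\vec{\mathcal L}_j$ continuous in the initial values and in the
$\beta_{ij}$.

In the symmetric flow $e^{\gamma\tau}=s^{3/4}$. Hence
Eq.~(\ref{eq:positive}) says that both $\vec{\mathcal L}_j$ are positive on
the vector $\partial\vec o(0)/\partial\delta$ used above. The band data are
smooth functions of $t_y$ and $\zeta=(V-V_*)/t_y$. This follows from the
implicit function theorem, after dividing the equation for $q$ by $t_y$.
Therefore
\begin{equation}
\mathcal D_j=a_j\delta+o(\delta)+O(\zeta),\qquad a_3,a_4>0 ,
\end{equation}
where $\delta$ is evaluated at $V_*$. Since $\delta$ is of order $t_y/t_x$,
both $\mathcal D_j$ have the sign of $\delta$ in the window
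(\ref{eq:window}) when $t_0$ and $c$ are small enough.

Finally, Eq.~(\ref{eq:even}) gives $e^{-\gamma\tau}G_j\to0$, and
$dB/d\tau=\bar WB-2D_3D_4[1+o(1)]/A$. Here $\bar W$ is integrable, while
$D_3D_4/A$ is positive and grows exponentially. The flow thus ends with
\begin{equation}
C_{12}\to+\infty,\quad C_{34}\to-\infty,\quad
C_{1j}\simeq-C_{2j}\to{\rm sgn}(\delta)\,\infty .
\label{eq:signs}
\end{equation}
These signs hold on an open set of initial values. They are therefore
unaffected by Hartree shifts and other corrections of higher order in $U$.

\emph{The ground state.} We bosonize with
$R_i,L_i\propto e^{i(\theta_i\mp\phi_i)}$~\cite{Giamarchi}, so that pair
tunneling reads $g_{ij}\cos2(\theta_i-\theta_j)$. We stop the flow when
$A_0A$ reaches a small fixed number. For $U\to0$, the asymptotic regime
(\ref{eq:signs}) has been reached by then. The gaps open in two steps, as in
the ordinary ladder at very weak coupling~\cite{GJK}.

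First, the marginally relevant coupling $C_{12}>0$ locks
$2(\theta_1-\theta_2)=\pi$. The gap $\Delta$ is given by
$\ln(t_x/\Delta)\simeq l_*/A_0$, and $l_*$ obeys Eq.~(\ref{eq:lstar}) as
$t_y\to0$. The tunneling to channel $j$ then reduces to a term proportional
to $D_j\cos2(\theta_1-\theta_j)$. Its coefficient is small by a power of $U$,
but its dimension is close to $1/2+1<2$, so it is relevant. These two terms
commute and lock $\theta_3$ and $\theta_4$. The coupling $C_{34}<0$ is
minimized by the same configuration.

Only one phase $\theta$ remains free, and $e^{2i\theta_i}=\eta_ie^{2i\theta}$
with $\eta_i=\pm1$. For $\delta>0$ the signs are $(-,+,+,+)$, and for
$\delta<0$ they are $(+,-,+,+)$. In both cases
\begin{equation}
\nu=\eta_1\eta_2\eta_3\eta_4=-1 ,
\label{eq:nu}
\end{equation}
which is the criterion of Ref.~\cite{QHZ}. This establishes the main result.

Setting all $\partial\theta_i=\partial\theta$ in the quadratic action gives
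the Luttinger parameter
\begin{equation}
K=\frac14\Big(\sum_iv_i\sum_iv_i^{-1}\Big)^{1/2}
\ \xrightarrow[t_y\to0]{}\ \sqrt{\frac{1-\kappa^2/2}{1-\kappa^2}}\ \ge1 ,
\end{equation}
up to corrections of order $U$. A similar enhancement by unequal velocities
was noted in Ref.~\cite{LiLiu}. The pair correlation decays as $x^{-1/2K}$.
The leading density wave, $O\propto e^{-i\sum_i\phi_i}$ at wave vector
$2\pi n$, decays as $x^{-2K}$. Pairing is therefore dominant.

For $\Phi=0$ the rung singlet is proportional to $P_1-P_2$ at small $t_y$,
and the rung triplet has no $P_i$ component. Restoring $\Phi$, their
correlations are $\cos^2\!\Phi\;x^{-1/2K}$ and $\sin^2\!\Phi\;x^{-1/2K}$ with
a common prefactor. The tunable mixture of Ref.~\cite{UTG} is thus retained.
However, no local spin rotation can now turn the state into an
SU(2)-symmetric singlet SF. Such rotations preserve $\nu$, and SU(2) symmetry
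makes the $\eta_i$ equal in pairs, so that $\nu=+1$.

The invariant has a number-conserving meaning, which we obtain by extending
the argument of Ref.~\cite{KB} to four channels. The smooth spin density is
$\partial_x(\theta_1+\theta_2-\theta_3-\theta_4)/2\pi$. Consider an end that
reflects channel 1 into 3 and channel 2 into 4. There $P_1=P_3$ and
$P_2=P_4$, so $\theta_1+\theta_2-\theta_3-\theta_4\in\pi\mathbb Z$. In the
bulk, Eq.~(\ref{eq:nu}) puts this combination in $\pi/2+\pi\mathbb Z$. The
end therefore binds a spin
\begin{equation}
S^z_{\rm end}\in\tfrac14+\tfrac12\mathbb Z .
\end{equation}
Time reversal allows only the values $0$ and $1/4$ modulo $1/2$, so the
result persists when the reflection matrix is deformed. It also makes
$\pm S^z_{\rm end}$ degenerate. These two states differ by an odd number of
fermions, which is the signature of a Majorana Kramers pair.

The physical origin of the signs is simple. Channels 1 and 2 occupy both
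chains in the same way, and the repulsion makes them pair with opposite
signs. Their pair fields nearly cancel on each site. The remainder has the
sign of the slower channel, which has the larger density of states.
Channels 3 and 4 lie on different chains and do not repel each other. Each
can therefore take the sign opposite to the remainder.

\begin{table}[t]
\caption{The SF of the weakly repulsive ladder without and with spin flux.
The last row refers to $K\simeq1$.}
\label{table}
\begin{tabular}{l|c|c}
\hline
 & No flux~\cite{UTG} & Window (\ref{eq:window})\\
\hline
Signs of the gap & $(+,+,-,-)$ & $(+,+,+,-)$\\
Pair correlation & $x^{-1/2K}$ & $x^{-1/2K}$\\
Spin at an end & $0$ & $\pm1/4$\\
Wave at $2\pi n$ & $T$-even & $T$-odd\\
Weak disorder & relevant & irrelevant\\
\hline
\end{tabular}
\end{table}

Let us close this section with the effect of disorder. Backscattering in the
gapless mode is generated by $O=L_2^\dagger R_1L_4^\dagger R_3$. Time
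reversal maps it to $R_2^\dagger L_1R_4^\dagger L_3$. The operator product of
$R_1^\dagger L_2$ with the locked operator $P_2^\dagger P_1\propto
\eta_1\eta_2$ is $R_2^\dagger L_1$ times a real constant. The same relation
holds for channels 3 and 4, with a constant of the same sign. Hence
\begin{equation}
TOT^{-1}=\nu\,O^\dagger .
\end{equation}
A weak random coupling is relevant if the operator has dimension below
$3/2$~\cite{GS}. For $\nu=+1$, nonmagnetic impurities couple to $O$, of
dimension $K$, and localize the SF for $K<3/2$~\cite{OG}. For $\nu=-1$ this
coupling is forbidden. The leading allowed operators are $O^2$ and
$O\,\partial_x\theta$, of dimensions $4K$ and $K+1$, and both are irrelevant.
Disorder that is weak compared with the gaps is thus an irrelevant
perturbation, as in the two-channel phase of Refs.~\cite{KB,KC}.
Table~\ref{table} collects these results.

\section{Attractive route}

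Opposite fluxes for two spin states have been produced in optical
lattices~\cite{Aidelsburger}. The phase can also be reached with a
spin-independent flux, through the particle-hole
transformation~\cite{Ho} applied to the ladder in Ref.~\cite{UTG}. We replace
$c_{x,p\downarrow}$ by $(-1)^xp\,h^\dagger_{x,p\downarrow}$ and
$c_{x,p\uparrow}$ by $h_{x,p\uparrow}$.

Equation (\ref{eq:H}) then becomes an attractive Hubbard ladder with an
ordinary flux $2\alpha$ per plaquette, a geometry realized with bosons in
Ref.~\cite{Atala}. The new system is half filled and spin imbalanced, with
densities $n/2$ and $1-n/2$. The offset $V$ becomes a Zeeman field of
opposite sign on the two chains. The end spin $\pm1/4$ becomes an end charge
$\pm1/2$, which appears in the smoothed density profile.

The gaps found here are exponentially small in $t_x/U$, and the window
(\ref{eq:window}) is narrow. An experiment would need intermediate $U$ and
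$t_y$, where our analysis is no longer controlled. We have not determined how
far the phase extends in that direction, nor the values of $t_0$ and $c$.

\section{Summary}

We have studied the repulsive Hubbard ladder with a SOC that cannot be gauged
away. For every generic flux and filling in the range (\ref{eq:range}), the
weak-coupling flow leads to a topological SF when the rung hopping is small
and the chain offset lies near $V_*$. This state has dominant pair
correlations with a tunable singlet-triplet mixture. In contrast to the SF at
zero flux, it also has protected end states and is stable against weak
nonmagnetic disorder. The bounds on the flow rest on its sign structure, and
may be useful for other systems with several Kramers pairs of Fermi points.

\end{document}
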